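\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\def\a{\alpha}
\def\e{\varepsilon}
\def\z{\zeta}
\def\om{\omega}
\def\R{\mathbb R}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\jt{\langle t\rangle}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of global regularity for 2d gravity waves]
{A short proof of global regularity and modified scattering for 2d gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

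\begin{abstract}
We give a short proof of the theorem of Ionescu and Pusateri on global existence, sharp decay and
modified scattering for small, localized gravity water waves in two dimensions. We recover all of its
conclusions and drop two of its hypotheses. One explicit correction of the linearized unknown yields
both the Sobolev and the weighted energy estimates. Decay and asymptotics follow from an $L^2$
computation, in which the linear flow is read as a Schr\"odinger flow with space and time exchanged.
The only results on water waves that we quote belong to the local Cauchy theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Consider an incompressible, irrotational perfect fluid filling the region $\{y<h(t,x)\}\subset\R^2$,
under unit gravity and without surface tension. Let $\phi(t,x)$ be the trace of the velocity potential
on the surface. The motion is governed by
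\begin{equation}\label{WW}
\partial_th=\mathcal G(h)\phi,\qquad
\partial_t\phi=-h-\frac12\phi_x^2+\frac{(\mathcal G(h)\phi+h_x\phi_x)^2}{2(1+h_x^2)},
\end{equation}
where $\mathcal G(h)\phi$ is $\sqrt{1+h_x^2}$ times the outer normal derivative of the harmonic
extension of $\phi$. The Hamiltonian $\frac12\int (h^2+\phi\,\mathcal G(h)\phi)\,dx$ is conserved.

For the local theory we refer to \cite{Wu97,Lannes,ABZ,HIT}. Wu \cite{WuAG} proved almost global
existence for small localized data. Global existence and modified scattering are due to Ionescu and
Pusateri \cite{IP} and, independently, to Alazard and Delort \cite{AD}. A much simpler proof, in
holomorphic coordinates, was then found by Ifrim and Tataru \cite{IT}, building on their energy
estimates with Hunter \cite{HIT}. Later works \cite{Wang,AIT,SW} weaken the assumptions on the data.

The proof in \cite{HIT,IT} is the simplest one known to us, and the closest to ours. Our purpose is to
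replace both of its halves, the energy estimates and the asymptotic analysis, by shorter arguments,
and to obtain the Eulerian statement of \cite{IP} in full.

\subsection{The main theorem}
As in \cite{IP}, let $N_0=10^4$, $N_1=N_0/2+4$, $p_0=10^{-4}$, and
\[
\Lambda=|\partial_x|^{1/2},\qquad S=\tfrac12t\partial_t+x\partial_x,\qquad
\|g\|_{X_{N_0}}=\|g\|_{H^{N_0}}+\|Sg\|_{H^{N_0/2}}.
\]
We write $\wh g(\xi)=\int e^{-ix\xi}g\,dx$, $\jt=1+t$, and $C^j$ for $W^{j,\infty}$.

\begin{theo}\label{main}
Suppose that $\e_0$ is sufficiently small and
\begin{equation}\label{data}
\|(h_0,\Lambda\phi_0)\|_{H^{N_0+2}}+\|x\partial_x(h_0,\Lambda\phi_0)\|_{H^{N_0/2+1}}\le\e_0 .
\end{equation}

(i) (Global existence) The system \eqref{WW} has a unique global solution with data $(h_0,\phi_0)$.
With $u=h+i\Lambda\phi$, it satisfies
\[
\sup_{t\ge0}\Big[\jt^{-p_0}\|(h,\phi_x)\|_{X_{N_0}}+\|u\|_{H^{N_1+10}}
+\jt^{1/2}\|(h,\Lambda\phi)\|_{C^{N_1+4}}\Big]\lesssim\e_0 .
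\]

(ii) (Modified scattering) Let $p_1=1/11$ and
\[
G(\xi,t)=\frac{\xi^4}{\pi}\int_0^t|\wh u(\xi,s)|^2\frac{ds}{1+s},\qquad
u^*(\xi,t)=e^{iG(\xi,t)}e^{it|\xi|^{1/2}}\wh u(\xi,t).
\]
Then, for $0\le t_1\le t_2$,
\begin{equation}\label{scat}
\big\|(1+|\xi|)^{N_1}\big(u^*(t_2)-u^*(t_1)\big)\big\|_{L^2}\lesssim\e_0\langle t_1\rangle^{-p_1}.
\end{equation}
Hence $u^*(t)$ has a limit $w_\infty$, and
$\|(1+|\xi|)^{N_1}(u^*(t)-w_\infty)\|_{L^2}\lesssim\e_0\jt^{-p_1}$.
\end{theo}

\begin{rem}
Theorem 1.1 of \cite{IP} has the same conclusions. Besides \eqref{data}, it assumes that
$\wh u(\cdot,0)$ is small in a weighted $L^\infty$ norm (the $Z$ norm), and that the initial velocity
obeys a weighted bound inside the fluid. We use neither assumption.
\end{rem}

\begin{rem}
We take for granted the local theory stated in Proposition \ref{local}, the $L^p$ boundedness of the
Hilbert transform, and the calculus inequalities of the appendix. We spend derivatives freely, and do
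not reach the low regularity of \cite{IT,AIT}.
\end{rem}

\subsection{Main ideas in the proof}
We work in conformal coordinates \cite{DKSZ,Wu97}. From \cite{HIT} we take the notation, the
polynomial form \eqref{YR} of the equations, the normal form \eqref{nf}, and the principle that the
energy estimates should center on the linearized equation. That one application of $S$ is enough was
discovered in \cite{IP}.

\subsubsection{Energy estimates}
Translation and scaling each generate a solution $U=(\z,r)$ of the linearized equation. The first of
these is the pair $(Y,R)$ that describes the slope and the velocity. We replace $U$ by
\[
\wt U=U-P\big[\bar\z\,(Y,R)\big],
\]
where $P$ projects on negative frequencies. By the Leibniz rule, $\wt U$ solves a local system whose
source has no quadratic holomorphic part and loses no derivatives. This system commutes, up to cubic
terms, with a weighted derivative $\cX$. One energy identity, applied to $\wt U$ and $\cX^k\wt U$, then
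gives the estimates at every order.

In \cite{HIT} a related correction is made in the lowest order energy, and the higher energies need a
further construction, which merges a quasilinear energy with a normal form energy. That construction
is absent here, and so are the Coifman--Meyer and Calder\'on commutator estimates. Three ingredients
come from Wu's work \cite{WuAG,WuQ}: the energy form with $i\partial_\a$ in place of the
Dirichlet--Neumann operator, the commutation property of $\cX$, and the fact that only the holomorphic
part of the source has to be cubic.

\subsubsection{Dispersion and asymptotic behavior}
The linear equation $W_{tt}+iW_\a=0$ is a Schr\"odinger equation in which $\a$ plays the role of time.
(Its Galilean generator is one of the vector fields of \cite{WuAG}.) If waves are labelled by their
time frequency $\om$, the usual factorization of the Schr\"odinger group \cite{HN} gives their
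asymptotics on the whole line. We insert these in the cubic terms, using only H\"older's inequality
$L^6\cdot L^6\cdot L^6\subset L^2$, and three monomials survive. Local expressions for the leading
cubic term were obtained by other means in \cite{AD,IT,SW}.

The outcome is an ordinary differential equation for the profile $f$, with an error controlled only in
$L^2$. This is enough. The modulus $|f|$ converges in $L^2$ at a power rate, and it is as regular in
$H^1$ as $f$, so it converges uniformly. A similar interpolation appears in \cite{HPTV}. It takes the
place of the trilinear $L^\infty_\xi$ analysis of \cite{IP} and of the wave packets of \cite{IT}.

\subsubsection{Plan of the paper}
Section \ref{secstrat} sets up the bootstrap and states four propositions, from which Theorem
\ref{main} is deduced in section \ref{secmain}. The energy estimates are proved in section
\ref{secen}, the asymptotics and decay in section \ref{secdec}, and the comparison with Eulerian
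variables in section \ref{seceul}. The appendix lists the product estimates.

\section{Strategy of the proof}\label{secstrat}

\subsection{Holomorphic coordinates}
A function of $\a\in\R$ is called holomorphic if its Fourier transform is supported in $\xi\le0$. The
projection on such functions is $P=\frac12(1-i\cH)$, where $\cH$ is the Hilbert transform, and
$\bar P=1-P$. Products of holomorphic functions are holomorphic, and $g=2\Re Pg$ for real $g$.

Let $\a+W(t,\a)$ be the boundary value of the conformal map from the lower half plane onto the fluid
region, and let $Q$ be the complex potential in this parametrization. Thus $W,Q$ are the holomorphic
functions with
\begin{equation}\label{conf}
\Im W=h\circ\kappa,\qquad\Re Q=\phi\circ\kappa,\qquad\kappa=\a+\Re W;
\end{equation}
see section \ref{secconf}. On functions of $(t,\a)$ we set $S=\frac12t\partial_t+\a\partial_\a$. Define
\[
Y=\frac{W_\a}{1+W_\a},\qquad R=(1-Y)Q_\a,\qquad m=|1-Y|^2 .
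\]
The fluid velocity on the surface is $\bar R$. The kinematic condition and Bernoulli's law, which make
up \eqref{WW}, say that for some real function $b$
\begin{equation}\label{phys}
D(\a+W)=\bar R,\qquad D\Re Q=\tfrac12|R|^2-\Im W,\qquad D=\partial_t+b\partial_\a .
\end{equation}
By the first equation, $b-(1-Y)\bar R=-(1-Y)W_t$ and $DQ-|R|^2=Q_t-RW_t$ are holomorphic. Hence
\begin{equation}\label{b}
Pb=P[(1-\bar Y)R],\qquad b=2\Re\big(R-P[R\bar Y]\big),\qquad DQ=iW+\bar P|R|^2 .
\end{equation}
Projecting the equations for $W$ and $Q$ gives
\begin{equation}\label{WQ}
W_t=-P[bW_\a+mQ_\a],\qquad Q_t=iW-P[bQ_\a].
\end{equation}
Differentiating them instead gives $DW_\a=\bar R_\a-b_\a(1+W_\a)$ and
$(1+W_\a)DR=iW_\a+\partial_\a\bar P|R|^2-R\bar R_\a$. Therefore
\begin{equation}\label{YR}
DY+mR_\a=(1-Y)M,\qquad DR-i(1+a)Y=-ia,\qquad Dm=m(b_\a-M),
\end{equation}
where $M=2\Re[(1-Y)\bar R_\a]-b_\a$ and $a$ are the real quadratic expressions
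\begin{equation}\label{aM}
\begin{split}
a&=2\Im P[R\bar R_\a]=\Im(R\bar R_\a)-\tfrac12|\partial_\a||R|^2,\\
M&=2\Re P[R\bar Y_\a-Y\bar R_\a]=2\Re\big(\partial_\a P[R\bar Y]-Y\bar R_\a\big).
\end{split}
\end{equation}
In each line, the first formula serves for Sobolev bounds and the second for pointwise bounds.

\subsection{Local existence}\label{secloc}
For pairs of functions let $\|(V_1,V_2)\|_j^2=\|V_1\|_{H^j}^2+\|\Lambda V_2\|_{H^j}^2$.

\begin{pro}[Local theory]\label{local}
(a) \cite[Theorem 1]{HIT} For every integer $j\ge1$, the system \eqref{YR}, written for $(W_\a,R)$, is
locally well-posed for holomorphic data with $\|(W_\a,R)\|_j<\infty$ and $\inf|1+W_\a|>0$. The solution
persists in this class as long as $\|(W_\a,R)\|_1+\|Y\|_{L^\infty}$ stays bounded.

(b) \cite[Theorem 1.2 and Section 5]{ABZ} Let $s\ge3$. Consider solutions of \eqref{WW} that lie in a
bounded subset of $C([0,T];H^{s+1}\times H^{s+1})$ and whose Taylor coefficients are at least $1/2$.
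Any two of them satisfy
\[
\sup_{[0,T]}\|(h-h',\phi-\phi')\|_{H^{s-1}}\le C\|(h-h',\phi-\phi')(0)\|_{H^{s+1}} .
\]
\end{pro}

The Taylor coefficient equals $(1+a)\Re(1-Y)$, and is close to $1$ for the solutions considered below.

Until the last paragraph of section \ref{secmain}, the data are Schwartz functions satisfying
\eqref{data}. By (a) there is a solution with $W,Q\in C^\infty([0,T];H^\infty)$; the $L^2$ norms of
$R,W,Q$ are recovered, in this order, by integrating their equations in time. Apply (b) to this
solution and to its rescalings
\begin{equation}\label{scaling}
\big(\lambda^{-1}h,\lambda^{-3/2}\phi\big)(\lambda^{1/2}t,\lambda x).
\end{equation}
The difference quotients at $\lambda=1$ are bounded in every $H^s$. The same then holds for $(W,Q)$
and, by \eqref{WQ}, for its time derivatives. So $SW$ and $SQ$ are also smooth in time with values in
$H^\infty$. This qualitative fact justifies the computations below, and it is our only use of (b).

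\subsection{The main a priori assumption}
Set
\[
\ell=N_0/2+1,\qquad n=N_1+10=N_0/2+14,\qquad\e_1=\e_0^{3/4},\qquad\mu=\e_1\jt^{-1/2}.
\]
We assume that on $[0,T]$
\begin{equation}\label{boot}
\|(W,\Lambda Q)\|_{H^n}\le\e_1,\qquad\|(W,\Lambda Q)\|_{C^n}\le\mu .
\end{equation}
Implicit constants never depend on $T$ or $\e_0$. We have
\begin{equation}\label{ptw}
\|(Y,R)\|_{H^{n-1}}\lesssim\e_1,\quad\|(Y,R,m-1)\|_{C^{n-1}}+\|b\|_{C^{n-2}}\lesssim\mu,\quad
\|(a,M)\|_{C^{n-3}}+\|Da\|_{L^\infty}\lesssim\mu^2 .
\end{equation}
Indeed, $Q_\a=-i\Lambda^2Q$, $a$ and $M$ are bounded by Lemma \ref{calc}(a) and \eqref{aM}. For $b$ we
estimate $P[R\bar Y]$ in $H^{n-1}$. For $Da$ we differentiate \eqref{aM} in time and use
$\|R_t\|_{C^2}\lesssim\mu$, which follows from \eqref{YR}.

\subsection{The main propositions}
The following four statements hold on $[0,T]$ under \eqref{data} and \eqref{boot}.

\begin{pro}[Energy estimates]\label{proen}
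We have
\[
\|W\|_{H^{N_0+1}}+\|\Lambda Q\|_{H^{N_0+1/2}}+\|SW\|_{H^\ell}+\|\Lambda SQ\|_{H^{\ell-1/2}}
\lesssim\e_0\jt^{p_0}.
\]
\end{pro}

Next, define the normal form variables
\begin{equation}\label{nf}
\wt W=W-P[\rho W_\a],\qquad\wt Q=Q-P[\rho Q_\a],\qquad\rho=2\Re W,
\end{equation}
and, for $\om\in\R$, the profile and its phase
\begin{equation}\label{prof}
f(t,\om)=\tfrac12e^{-it\om}\big(\wh{\wt W}+\om\wh{\wt Q}\big)(t,-\om^2),\qquad
\Theta(t,\om)=\sgn\om\,\frac{\om^8}\pi\int_0^t|f(s,\om)|^2\frac{ds}{1+s}.
\end{equation}
Let $\|g\|_{(s)}^2=\int(1+\om^2)^{2s}|g|^2|\om|\,d\om$. By Plancherel's theorem and the parallelogram
law, $\|f\|_{(s)}\approx\|(\wt W,\Lambda\wt Q)\|_{H^s}$.

\begin{pro}[Convergence of the profile]\label{proprof}
Let $f^*=e^{-i\Theta}f$. For $t_1\le t_2$,
\begin{gather}
\|f^*(t_2)-f^*(t_1)\|_{(n+16)}\lesssim\e_0\langle t_1\rangle^{-1/11},\label{conv}\\
\sup_{t,\om}\,|\om|(1+\om^2)^{n+1/2}|f(t,\om)|\lesssim\e_0 .\label{sup}
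\end{gather}
\end{pro}

\begin{pro}[Decay]\label{prodec}
We have
\[
\|(W,\Lambda Q)\|_{H^{n+3}}\lesssim\e_0,\qquad
\|(W,\Lambda Q)\|_{C^n}+\|(W-\wt W,Q-\wt Q)\|_{H^{n+2}}\lesssim\e_0\jt^{-1/2}.
\]
\end{pro}

\begin{pro}[Transition to Eulerian coordinates]\label{proeul}
Identifying the variables $x$ and $\a$,
\[
\|(h,\phi_x)\|_{X_{N_0}}\lesssim\e_0\jt^{p_0},\qquad
\|(h-\Im W,\phi-\Re Q)\|_{H^{n+1}}\lesssim\e_0\jt^{-1/2}.
\]
\end{pro}

\section{Proof of the main theorem}\label{secmain}

By Lemma \ref{leminit}, the norms in \eqref{boot} are $O(\e_0)$ at $t=0$. Proposition \ref{prodec}
improves \eqref{boot}, since $\e_0\ll\e_1$. By continuity and Proposition \ref{local}(a), the solution
is global and the four propositions hold for all times. The bounds in (i) follow from Propositions
\ref{prodec} and \ref{proeul}.

For (ii), let
\[
v=\Im\wt W+i\Lambda\Re\wt Q=-\tfrac i2(\wt W-\Lambda\wt Q)+\tfrac i2\overline{(\wt W+\Lambda\wt Q)} .
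\]
The same two propositions give $\|u-v\|_{H^n}\lesssim\e_0\jt^{-1/2}$. Define $\Gamma$ and $v^*$ from
$v$ in the way $G$ and $u^*$ are defined from $u$. At $\xi=\om|\om|$ we have $\Gamma=|\Theta|$, and
\[
v^*=-if^*\quad\text{if }\om<0,\qquad v^*=i\overline{f^*}\quad\text{if }\om>0 .
\]
Thus $v^*$ satisfies \eqref{scat}, by \eqref{conv}. Moreover $u^*-e^{i(G-\Gamma)}v^*$ is
$O(\e_0\jt^{-1/2})$ in the norm of \eqref{scat}. It remains to control the increment $\Delta(\xi)$ of
$G-\Gamma$ between $t_1$ and $t_2$. By the Cauchy--Schwarz inequality,
\[
\int\xi^{-4}|\Delta|\,d\xi\lesssim\int_{t_1}^{t_2}\|u-v\|_{L^2}\big(\|u\|_{L^2}+\|v\|_{L^2}\big)
\frac{ds}{1+s}\lesssim\langle t_1\rangle^{-1/2}.
\]
Since $|e^{i\Delta}-1|^2\le2|\Delta|$, the bound \eqref{sup} gives
\[
\big\|(1+|\xi|)^{N_1}(e^{i\Delta}-1)v^*(t_1)\big\|_{L^2}
\lesssim\langle t_1\rangle^{-1/4}\big\|\xi^2(1+|\xi|)^{N_1}v^*(t_1)\big\|_{L^\infty}
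\lesssim\e_0\langle t_1\rangle^{-1/4}.
\]
This proves \eqref{scat}.

Finally, Schwartz data are dense for the norm in \eqref{data}: cut off the Fourier transforms near $0$
and $\infty$, and mollify. Approximate general data in this way. By Proposition \ref{local}(a), the
approximating solutions converge to the unique local solution, in the norm $\|(W_\a,R)\|_4$, on compact
subintervals of its lifespan. The limit inherits the bounds in (i), and is therefore global. Also
$u_{xx}$ converges in $L^2$, locally uniformly in time, so $G$ converges in $L^1_\xi$. Fatou's lemma
along a subsequence now gives \eqref{scat}. \qed

\section{Proof of Proposition \ref{proen}: energy estimates}\label{secen}

\subsection{The linearized equation}
For a pair $V$ of complex functions, not necessarily holomorphic, let
\[
\cL V=\big(DV_1+m\partial_\a V_2,\ DV_2-i(1+a)V_1\big).
\]
Let $(w,q)$ be the variation of $(W,Q)$ along a family of solutions, and set
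\[
U=(\z,r)=\big((1-Y)w,\ q-Rw\big),\qquad F=\cL U .
\]
Here $r$ is the usual good unknown \cite{Lannes,HIT}. The variation of $R$ is
$\dot R=(1-Y)r_\a+R_\a\z$, and the variation $\dot b$ of $b$ is real. Varying \eqref{phys} gives
\[
Dw+\dot b(1+W_\a)=\overline{\dot R},\qquad\Re(Dq+\dot bQ_\a)=\Re\big(R\overline{\dot R}\big)-\Im w .
\]
With the formulas for $DW_\a$ and $DR$, these become
\[
D\z=m\bar r_\a-2i(1-Y)\bar R_\a\Im\z+b_\a\z-\dot b,\qquad
\Re Dr=\Re[(i-DR)w]=\Re[i(1+a)\z].
\]
Hence \emph{$F_1+M\z$ is real and $F_2$ is imaginary}. Since $P\bar U=P\bar U_t=0$, we conclude that
\begin{equation}\label{lin}
F_1+M\z=2\Re P\big[b\bar\z_\a+(m-1)\bar r_\a+M\bar\z\big],\qquad
PF_2=-P\big[b\bar r_\a+ia\bar\z\big].
\end{equation}
We shall estimate $\|U\|_k$ in two cases.
\begin{itemize}
\item Case 1 (translation): $(w,q)=(W_\a,Q_\a)$, so that $U=(Y,R)$, and $k=N_0$.
\item Case 2 (scaling, see \eqref{scaling}): $(w,q)=(SW-W,SQ-\frac32Q)$, and $k=\ell$.
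\end{itemize}

\subsection{The corrected unknown}
Define
\[
c=P\big[\bar\z(Y,R)\big],\qquad e=\bar P\big[\bar\z(Y,R)\big],\qquad\wt U=(\wt\z,\wt r)=U-c,
\qquad\wt F=\cL\wt U,
\]
and let $\sigma=D\z+(1-Y)r_\a=F_1+(1-Y)\bar Yr_\a$.

\begin{lem}\label{lemalg}
We have $P\bar\sigma=P[b\bar\z_\a]$ and
\begin{equation}\label{key}
\begin{split}
P\wt F_1&=P\big[-Y\bar\sigma+RY(1-\bar Y)\bar\z_\a+MY\bar\z-M\z
+b\,\partial_\a e_1+(m-1)\partial_\a e_2\big],\\
P\wt F_2&=P\big[-R\bar\sigma+b\,\partial_\a e_2-iae_1\big],\\
\bar P\wt F&=\bar P\big(b\wt\z_\a+(m-1)\wt r_\a,\ b\wt r_\a-ia\wt\z\big).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The formulas for $P\bar\sigma$ and $\bar P\wt F$ hold because $Y$, $U$ and $\wt U$ are holomorphic.
For the other two, write $\wt U=U-\bar\z(Y,R)+e$. By \eqref{YR} and the Leibniz rule,
\[
\cL\big(\bar\z(Y,R)\big)=\bar\z\big((1-Y)M,-ia\big)+\big(YD\bar\z+mR\bar\z_\a,\ RD\bar\z\big).
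\]
Together with \eqref{lin} and $Pe=0$, this gives
\begin{align*}
P\wt F_1&=P\big[(b-mR)\bar\z_\a+(m-1)\bar r_\a-YD\bar\z+MY\bar\z-M\z
+b\,\partial_\a e_1+(m-1)\partial_\a e_2\big],\\
P\wt F_2&=P\big[-b\bar r_\a-RD\bar\z+b\,\partial_\a e_2-iae_1\big].
\end{align*}
Substitute $D\bar\z=\bar\sigma-(1-\bar Y)\bar r_\a$. In front of $\bar\z_\a$ or $\bar r_\a$ we may
replace $b$ by $(1-\bar Y)R$, by \eqref{b}. The coefficient of $\bar\z_\a$ becomes $RY(1-\bar Y)$.
The coefficient of $\bar r_\a$ becomes $0$ in the second line and $-\bar Y$ in the first, and
$P[\bar Y\bar r_\a]=0$.
\end{proof}

\subsection{Bounds for the source}
Let $K=\e_0+\|U\|_k$. By conformal invariance of the Dirichlet integral, twice the Hamiltonian equals
$\int(\Im W)^2\kappa_\a\,d\a+\|\Lambda\Re Q\|_{L^2}^2$. Therefore
\begin{equation}\label{ham}
\|(W,\Lambda Q)\|_{L^2}\lesssim\e_0 .
\end{equation}
In Case 1 it follows that $\|R\|_{L^2}\lesssim\e_0+\|Q_{\a\a}\|_{L^2}\lesssim K$, so
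$\|Y\|_{H^k}+\|R\|_{H^{k+1/2}}\lesssim K$.

Each term below is the product of a coefficient $\varphi$, built from the solution, and a function $g$
that is linear in $U$. To treat the two cases together we measure them as follows:
\[
\begin{array}{lll}
\text{Case 1:}&[\varphi]_s=\|\varphi\|_{L^\infty}+\mu K^{-1}\|\varphi\|_{H^s},\quad
&|g|_j=K\mu^{-1}\|g\|_{C^j};\\[3pt]
\text{Case 2:}&[\varphi]_s=\|\varphi\|_{C^{k+1}},&|g|_j=\|g\|_{H^j}.
\end{array}
\]
Let $\Pi\in\{P,\bar P\}$ and $0<s\le k+\frac12$. In both cases Lemma \ref{calc} gives
\begin{gather}
\|\Pi[\varphi g]\|_{H^s}\lesssim[\varphi]_s\big(\|\Pi g\|_{H^s}+|g|_0\big),\label{prod}\\
[\varphi\varphi']_s\lesssim[\varphi]_s[\varphi']_s,\qquad
|\varphi g|_j\lesssim\|\varphi\|_{C^j}|g|_j,\qquad|\partial_\a\Pi g|_j\lesssim|g|_{j+2}.\label{rules}
\end{gather}
When $\Pi g=0$, the bound \eqref{prod} requires no regularity of $g$. The coefficients satisfy
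\begin{equation}\label{coef}
[Y]_k+[m-1]_k+[R]_{k+\frac12}+[b]_{k+\frac12}\lesssim\mu,\qquad
[M]_k+[a]_{k+\frac12}+[a_\a]_{k-\frac12}\lesssim\mu^2 .
\end{equation}
The pointwise norms here are covered by \eqref{ptw}. The Sobolev norms of $b,a,M$ in Case 1 follow
from \eqref{prod}, with $Pg=0$, applied to \eqref{b} and to the first formulas in \eqref{aM}.

\begin{lem}\label{lemsource}
In both cases
\[
|(\wt\z,\wt U_\a)|_0\lesssim K,\qquad\|c\|_k+\|\wt F\|_k+|\wt F_\a|_0\lesssim\mu K,\qquad
\|P\wt F\|_k\lesssim\mu^2K .
\]
\end{lem}

\begin{proof}
We begin with the low order bounds
\begin{equation}\label{low}
|(\z,r_\a)|_4+|(c,e)|_2\lesssim K,\qquad|(c_\a,e_\a)|_2+|\sigma|_2\lesssim\mu K .
\end{equation}
The first is immediate, except that in Case 1 we bound $c,e$ in $C^2$ by
$\|\bar Y(Y,R)\|_{H^3}\lesssim\mu$. The bound on $c_\a,e_\a$ follows from \eqref{rules}. For $\sigma$
we need $|F_1|_2\lesssim\mu K$. This follows from $F_1=(1-Y)M$ in Case 1, and from \eqref{lin} in
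Case 2.

By \eqref{low}, $|(\wt\z,\wt U_\a)|_2\lesssim K$, and every expression under a projection on the right
of \eqref{key} is $O(\mu K)$ in $|\cdot|_2$. Hence $|\wt F_\a|_0\lesssim\mu K$, by \eqref{rules}.

Next, \eqref{prod} with $\Pi g=0$ and \eqref{coef} give
\[
\|c\|_k+\|\bar P\wt F\|_k+\|P\bar\sigma\|_{H^{k+1/2}}\lesssim\mu K .
\]
Finally we apply \eqref{prod} to $P\wt F_1$ with $s=k$ and to $P\wt F_2$ with $s=k+\frac12$. In the
terms with $g=\bar\sigma,\partial_\a e_1,\partial_\a e_2$ we have $[\varphi]_s\lesssim\mu$ and
$\|Pg\|_{H^s}+|g|_0\lesssim\mu K$. In the terms with $g=\bar\z_\a,\bar\z,\z,e_1$ we have
$[\varphi]_s\lesssim\mu^2$ and $\|Pg\|_{H^s}+|g|_0\lesssim K$.
\end{proof}

\subsection{The energy}
Consider the symmetric form
\[
\cB(V,V')=\Re\int\Big(\frac{1+a}m\,V_1\overline{V_1'}+i\,\partial_\a V_2\,\overline{V_2'}\Big)d\a,
\]
and let $\cB_0$ be the same form with $(1+a)/m$ replaced by $1$. Both are bounded for the norm
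$\|\cdot\|_0$, and they differ by $O(\mu)$. If $V$ is holomorphic, then $\cB_0(V,V)=\|V\|_0^2$ and
$\cB_0(V',V)=\cB_0(PV',V)$. For every pair $V$,
\begin{equation}\label{ident}
\frac d{dt}\cB(V,V)=2\cB(\cL V,V)+\int\frac{Da+(1+a)M}m\,|V_1|^2\,d\a .
\end{equation}
To see this, use $\frac d{dt}\int g=\int(D+b_\a)g$ and $(D+b_\a)m^{-1}=Mm^{-1}$ in the first part of
$\cB$. The second part has derivative $2\Re\int i\partial_\a V_2\,\overline{DV_2}$, because $b$ is real.
The two terms $\mp2\Re\int(1+a)\partial_\a V_2\,\overline{V_1}$ cancel.

Let $\cX=m\partial_\a$. By \eqref{YR}, $[D,\cX]=-M\cX$.

\begin{lem}\label{lemcomm}
For every pair $V$,
\[
\|(\cX^k-\partial_\a^k)V\|_0\lesssim\mu\big(\|V\|_k+|V_\a|_0\big),\qquad
\|[\cL,\cX^k]V\|_0\lesssim\mu^2\big(\|V\|_k+|(V_1,V_\a)|_0\big).
\]
\end{lem}

\begin{proof}
Let $s\in\{0,\frac12\}$ and $j_0+\dots+j_p=k-1$. Then
\[
\|\partial^{j_1}\varphi_1\cdots\partial^{j_p}\varphi_p\,\partial^{j_0}g\|_{H^s}
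\lesssim\prod_{i=1}^p[\varphi_i]_{k-\frac12}\cdot\big(\|g\|_{H^{k-1+s}}+|g|_0\big).
\]
In Case 1 this is Lemma \ref{calc}(b). In Case 2 it holds because $C^1$ functions are multipliers of
$H^s$. Writing $m=1+(m-1)$, each component of $(\cX^k-\partial_\a^k)V$ is a sum of such products, with
$p\ge1$, $\varphi_i=m-1$, and $g$ the corresponding component of $V_\a$. Next,
\[
[\cL,\cX^k]V=-\sum_{j=0}^{k-1}\cX^j\big(M\cX^{k-j}V\big)+\big(0,\ i[\cX^k,a]V_1\big).
\]
The sum expands in the same way, with one factor $\varphi_i=M$. The last term expands with $g=V_1$ and
one factor $\varphi_i=a_\a$. We conclude by \eqref{coef}.
\end{proof}

We now set
\[
E=\cB(\wt U,\wt U)+\cB(\cX^k\wt U,\cX^k\wt U).
\]
Lemmas \ref{lemsource} and \ref{lemcomm} show that
$E=\|U\|_0^2+\|\partial_\a^kU\|_0^2+O(\mu K^2)$, so $E+\e_0^2\approx K^2$. They also show that, for
$j\in\{0,k\}$ and in the norm $\|\cdot\|_0$,
\[
\cX^j\wt U=\partial_\a^j\wt U+O(\mu K),\qquad\cL\cX^j\wt U=\partial_\a^j\wt F+O(\mu^2K),\qquad
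\partial_\a^j\wt F=O(\mu K).
\]
Since $\wt U$ is holomorphic,
\[
\cB(\cL\cX^j\wt U,\cX^j\wt U)=\cB_0(\partial_\a^jP\wt F,\partial_\a^j\wt U)+O(\mu^2K^2)=O(\mu^2K^2).
\]
By \eqref{ident} and \eqref{ptw}, we obtain $|E'|\lesssim\e_1^2\jt^{-1}(E+\e_0^2)$. Lemma
\ref{leminit} gives $K(0)\lesssim\e_0$, so in both cases
\[
K\lesssim\e_0\jt^{C\e_1^2}\le\e_0\jt^{p_0}.
\]
Proposition \ref{proen} follows from this, \eqref{ham} and product estimates. In Case 1 we use
$(W_\a,Q_\a)=(Y,R)/(1-Y)$, and in Case 2 we use $w=(1+W_\a)\z$ and $q=r+Rw$. \qed

\section{Proof of Propositions \ref{proprof} and \ref{prodec}: asymptotics and decay}\label{secdec}

\subsection{The cubic equations}
Let $\beta=2\Re P[R\bar Y]=2\Re R-b$. By \eqref{phys}, $\rho_t+b=\beta-b\rho_\a$. Differentiating
\eqref{nf} and using \eqref{WQ}, we find
\begin{equation}\label{N}
\begin{split}
\cN_1:=\wt W_t+\wt Q_\a&=P\big[(b\rho_\a-\beta)W_\a-(m-1+\rho_\a)Q_\a
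+\rho\,\partial_\a P[bW_\a+(m-1)Q_\a]\big],\\
\cN_2:=\wt Q_t-i\wt W&=P\big[(b\rho_\a-\beta)Q_\a+\rho\,\partial_\a P[bQ_\a]\big].
\end{split}
\end{equation}

Write $g=O_d$ if $\|g\|_{W^{\ell,p}}\lesssim_p\e_1^d\jt^{1/p-d/2}$ for all $2\le p<\infty$. This
property is preserved by $P$, and $O_dO_{d'}=O_{d+d'}$ by H\"older's inequality. By \eqref{boot}, the
functions $W,W_\a,Q_\a,Y,R$ and their first derivatives are $O_1$. Set
\[
\nu=\Im(Q_\a\bar W_\a),\qquad\gamma=4\Re Q_\a\Re W_\a-\Re(Q_\a\bar W_\a).
\]
We have $Y=W_\a-YW_\a$ and $R=Q_\a-YQ_\a$. Hence $b=2\Re Q_\a+O_2$ and $m-1=-\rho_\a+O_2$, and these
two relations may be differentiated once. Likewise
\[
b\rho_\a-\beta=\gamma-\cH\nu+O_3,\qquad m-1+\rho_\a=\rho_\a^2-|W_\a|^2+O_3 .
\]
Therefore
\begin{equation}\label{N3}
\begin{split}
\cN_1&=P\big[\gamma W_\a-(\rho_\a^2-|W_\a|^2)Q_\a-W_\a\cH\nu-2i\rho P\nu_\a\big]+O_4,\\
\cN_2&=P\big[\gamma Q_\a+2\rho Q_\a Q_{\a\a}-Q_\a\cH\nu+\rho P\partial_\a|Q_\a|^2\big]+O_4 .
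\end{split}
\end{equation}
In particular $\cN_1$ and $\cN_2$ are $O_3$.

From \eqref{prof}, with all Fourier transforms evaluated at $\xi=-\om^2$,
\begin{equation}\label{ft}
\partial_tf=\tfrac12e^{-it\om}\big(\wh{\cN_1}+\om\wh{\cN_2}\big),\qquad
(t\partial_t-\om\partial_\om)f=e^{-it\om}\Big([(S+1)\wt W]^\wedge+\om[(S+\tfrac12)\wt Q]^\wedge\Big).
\end{equation}
Since $S$ commutes with $P$, Proposition \ref{proen} bounds $(\wt W,\Lambda\wt Q)$ in $H^{N_0-1}$ and
$(S\wt W,\Lambda S\wt Q)$ in $H^{\ell-2}$. As $\ell-2=n-15$ and $\e_1^3\le\e_0$, we obtain
\begin{equation}\label{fb}
\|f\|_{(N_0-1)}+\|\om\partial_\om f\|_{(n-15)}+\jt\|\partial_tf\|_{(n-15)}\lesssim\e_0\jt^{p_0}.
\end{equation}
We shall also use the inequality
\begin{equation}\label{sob}
\om^2(1+\om^2)^{s+s'}|g(\om)|^2\lesssim\|g\|_{(s)}\big(\|g\|_{(s')}+\|\om g'\|_{(s')}\big),
\end{equation}
which follows by integrating the derivative of its left side from $\om$ to $\pm\infty$.

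\subsection{The linear flow}
For $t>0$ put $\om_0=t/(2\a)$ and
\[
\cE_tg(\a)=\frac1\pi\int_\R e^{i(t\om-\a\om^2)}g(\om)|\om|\,d\om,\qquad
\cA_tg(\a)=\frac{e^{it^2/4\a}}{\sqrt{i\pi\a}}\,|\om_0|\,g(\om_0).
\]
The function $\cE_tg$ is holomorphic, and
\begin{equation}\label{EF}
\wh{\cE_tg}(-\om^2)=e^{it\om}g(\om)+e^{-it\om}g(-\om),\qquad
|\cA_tg|^2=\frac2{\pi t}|\om_0|^3|g(\om_0)|^2 .
\end{equation}
Comparing with \eqref{prof}, we see that
\begin{equation}\label{rep}
\wt W=\cE_tf,\qquad\Lambda\wt Q=\cE_t(f\sgn\om),\qquad\wt Q_\a=\cE_t(-i\om f),\qquad
\partial_\a\cE_tg=\cE_t(-i\om^2g).
\end{equation}

\begin{lem}\label{lemlin}
Let $\|g\|_\Sigma=\|g\|_{(1)}+\|\om g'\|_{(1)}$. For $t>0$ and $p\in\{6,\infty\}$,
\[
\|(\cE_t-\cA_t)g\|_{L^p}\lesssim t^{1/p-3/4}\|g\|_\Sigma,\qquad
\|(\cE_t-\cA_t)g\|_{L^2}\lesssim t^{-1/4}\|g/\om\|_\Sigma .
\]
\end{lem}

\begin{proof}
Suppose first that $g$ is supported in $\lambda/2\le|\om|\le2\lambda$, and let $\psi=|\om|g$. We claim
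that
\begin{equation}\label{dy}
|(\cE_t-\cA_t)g(\a)|\lesssim(|\a|+t/\lambda)^{-3/4}\|\psi'\|_{L^2}.
\end{equation}
Since $t\om-\a\om^2=t^2/4\a-\a(\om-\om_0)^2$, the Fresnel integral gives
\[
(\cE_t-\cA_t)g=\frac{e^{it^2/4\a}}{2\pi\sqrt{i\pi\a}}
\int e^{iy\om_0}\big(e^{iy^2/4\a}-1\big)\wh\psi(y)\,dy .
\]
As $\|(e^{iy^2/4\a}-1)/y\|_{L^2_y}=C|\a|^{-1/4}$, this is $O(|\a|^{-3/4}\|\psi'\|_{L^2})$. That proves
\eqref{dy} when $|\a|\ge t/(8\lambda)$. In the remaining case $\cA_tg(\a)=0$, and
$t-2\a\om\ge t/2$ on the support of $g$. Estimating directly, or after one integration by parts,
\[
|\cE_tg|\lesssim\min(\lambda^{3/2},\lambda^{1/2}t^{-1})\|\psi'\|_{L^2}
\le(\lambda/t)^{3/4}\|\psi'\|_{L^2}.
\]
This proves \eqref{dy}. It follows that, for $2\le p\le\infty$,
\[
\|(\cE_t-\cA_t)g\|_{L^p}\lesssim t^{1/p-3/4}\lambda^{1/4-1/p}\big(\|g\|_{(0)}+\|\om g'\|_{(0)}\big).
\]
For general $g$ we sum over a dyadic partition of unity. For the piece at scale $\lambda$, the last
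factor is at most a constant times $(1+\lambda^2)^{-1}\min(\|g\|_\Sigma,\lambda\|g/\om\|_\Sigma)$, so
the sums converge.
\end{proof}

\subsection{The asymptotic equation}

\begin{lem}\label{lemode}
For $t_1\le t_2$ we have $\|f^*(t_2)-f^*(t_1)\|_{(-1/2)}\lesssim\e_0\langle t_1\rangle^{-1/5}$.
\end{lem}

\begin{proof}
By \eqref{fb} and \eqref{sob},
\begin{equation}\label{crude}
(|\om|^3+\om^4)|f|\lesssim\e_0\jt^{p_0},\qquad|\partial_t\Theta|\lesssim\jt^{-1+2p_0}.
\end{equation}
Together with \eqref{fb} this handles the time interval $[0,1]$, so let $t\ge1$.

\emph{Step 1: the cubic terms.} Let $z=\cA_tf$. We use \eqref{rep}, \eqref{fb} and Lemma \ref{lemlin},
and the fact that $W-\wt W$ and $Q-\wt Q$ are $O_2$. They give
\begin{equation}\label{subst}
(W,\,Q_\a,\,W_\a,\,Q_{\a\a},\,W_{\a\a})=(1,\,-i\om_0,\,-i\om_0^2,\,-\om_0^3,\,-\om_0^4)\,z
+O_{L^6}\big(\e_1t^{-7/12+p_0}\big).
\end{equation}
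The left side is $O_{L^6}(\e_1t^{-1/3})$, and hence so is the main term on the right. Expand $\nu_\a$
and $\partial_\a|Q_\a|^2$ by the Leibniz rule. The cubic terms in \eqref{N3} are then trilinear in
these five functions and their conjugates, and bounded from $(L^6)^3$ to $L^2$. So we may substitute
the main term of \eqref{subst}, with an error $O_{L^2}(\e_1^3t^{-5/4+p_0})$.

Under this substitution the three expressions
\[
\nu=\Im(Q_\a\bar W_\a),\qquad\nu_\a=\Im(Q_{\a\a}\bar W_\a+Q_\a\bar W_{\a\a}),\qquad
\partial_\a|Q_\a|^2=2\Re(Q_{\a\a}\bar Q_\a)
\]
vanish. The first two terms of $\cN_1$ cancel, because $W_\a$ becomes $\om_0Q_\a$. Finally $\gamma$
becomes $\om_0^3(|z|^2-z^2-\bar z^2)$, and $2\rho Q_\a Q_{\a\a}$ becomes $2i\om_0^4(z+\bar z)z^2$.
Writing $\equiv$ for equality up to $O_{L^2}(\e_0t^{-6/5})$, we have shown that
\[
\cN_1\equiv0,\qquad\cN_2\equiv iP\big[\om_0^4\big(|z|^2z+3z^3+|z|^2\bar z\big)\big].
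\]

\emph{Step 2: return to the profile.} By the definition of $\cA_t$,
\[
\om_0^4|z|^2z=t^{-1}\cA_tg_1,\qquad3\om_0^4z^3=t^{-1}\cA_{\sqrt3\,t}\,g_3,
\]
where
\[
g_1=\frac2\pi|\om|^7|f|^2f,\qquad g_3(\sqrt3\,\om)=\frac{2\sqrt3}{i\pi}\,\om^7f(\om)^3 .
\]
By \eqref{fb} and \eqref{crude},
\begin{equation}\label{gb}
\|g_j/\om\|_\Sigma+t\|\partial_tg_j\|_{(0)}\lesssim\e_0t^{3p_0},\qquad j=1,3 .
\end{equation}
The $L^2$ bound in Lemma \ref{lemlin} allows us to replace $\cA$ by $\cE$. The third monomial is the
conjugate of the first, and $P\overline{\cE_tg_1}=0$. Thus
$\cN_2\equiv it^{-1}(\cE_tg_1+\cE_{\sqrt3\,t}\,g_3)$. By \eqref{ft} and \eqref{EF},
\[
\partial_tf=\frac{i\om}{2t}\Big[g_1(\om)+e^{-2it\om}g_1(-\om)
+\sum_\pm e^{i(\pm\sqrt3-1)t\om}g_3(\pm\om)\Big]+O(\e_0t^{-6/5})
\]
in the norm $\|\cdot\|_{(-1/2)}$.

\emph{Step 3: integration in time.} The first term equals $i(1+t^{-1})f\partial_t\Theta$. Hence, up to
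an error of the same size as above, $\partial_tf^*$ is a sum of three terms
\[
\frac{i\om}{2t}e^{i\theta t\om}e^{-i\Theta}g_j(\pm\om)
=\partial_t\big(e^{i\theta t\om}\big)\frac{e^{-i\Theta}g_j(\pm\om)}{2\theta t},
\qquad\theta\in\{-2,\sqrt3-1,-\sqrt3-1\}.
\]
Integrate by parts in $t$. By \eqref{crude} and \eqref{gb}, each of these terms contributes
$O(\e_0t_1^{-1+5p_0})$.
\end{proof}

\subsection{Proof of Proposition \ref{proprof}}
Suppose first that $\langle t_2\rangle\le2\langle t_1\rangle$. We interpolate between Lemma
\ref{lemode} and the bound on $\|f^*\|_{(N_0-1)}=\|f\|_{(N_0-1)}$ in \eqref{fb}. We have
$n+16=-\vartheta/2+(1-\vartheta)(N_0-1)$ with $\vartheta>0.49$, so that $\vartheta/5-p_0>1/11$. This
gives \eqref{conv}, and the general case follows by summing over dyadic time intervals.

Again for $\langle t_2\rangle\le2\langle t_1\rangle$, let $g=|f(t_2)|-|f(t_1)|$. Almost everywhere,
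\[
|g|\le|f^*(t_2)-f^*(t_1)|,\qquad|g'|\le|\partial_\om f(t_1)|+|\partial_\om f(t_2)| .
\]
Apply \eqref{sob} with $s=n+16$ and $s'=n-15$. By \eqref{conv} and \eqref{fb},
\[
|\om|(1+\om^2)^{n+1/2}|g|\lesssim\e_0\langle t_1\rangle^{-1/22+p_0}.
\]
These bounds are summable over dyadic times. The same inequality \eqref{sob} controls $f(0)$, and
\eqref{sup} follows. \qed

\subsection{Proof of Proposition \ref{prodec}}
By \eqref{conv} with $t_1=0$, we have $\|(\wt W,\Lambda\wt Q)\|_{H^{n+16}}\lesssim\e_0$. By \eqref{nf}
and Lemma \ref{calc}(b),
\[
\|(W-\wt W,Q-\wt Q)\|_{H^s}\lesssim\mu\|(W,\Lambda Q)\|_{H^{s+1}} .
\]
Taking $s=n+4$ and using Proposition \ref{proen}, we get $\|(W,\Lambda Q)\|_{H^{n+3}}\lesssim\e_0$.
Taking then $s=n+2$, we get the stated bound on the difference.

It remains to bound $(\wt W,\Lambda\wt Q)$ in $C^n$, and by Sobolev embedding we may assume $t\ge1$.
By \eqref{rep} we must bound $\cE_tg$ in $L^\infty$, where $g=\om^{2j}f$ or $g=\om^{2j}f\sgn\om$ and
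$0\le j\le n$. Let $\chi$ be a smooth cutoff to the region $\om^2\lesssim t^{1/100}$. By \eqref{fb},
\[
\|\cE_t((1-\chi)g)\|_{L^\infty}\lesssim\|(1-\chi)f\|_{(n+1)}\lesssim\e_0t^{-1},\qquad
\|\chi g\|_\Sigma\lesssim\e_0t^{16/100+p_0}.
\]
Lemma \ref{lemlin}, \eqref{EF} and \eqref{sup} now give
\[
\|\cE_t(\chi g)\|_{L^\infty}\lesssim t^{-1/2}\big\||\om|^{3/2}g\big\|_{L^\infty}
+t^{-3/4}\|\chi g\|_\Sigma\lesssim\e_0t^{-1/2},
\]
which completes the proof. \qed

\section{Proof of Proposition \ref{proeul}: transition to Eulerian coordinates}\label{seceul}

\subsection{The conformal map and the initial data}\label{secconf}
This subsection does not depend on the preceding estimates. The first relation in \eqref{conf} is the
fixed point equation $W=2iP[h(\a+\Re W)]$. Its right side is a contraction on $L^2$ when
$\|h_x\|_{L^\infty}$ is small. If $j\ge2$ and $\|h\|_{H^j}$ is small, it preserves a ball of radius
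$C\|h\|_{H^j}$ in $H^j$, by Lemma \ref{calc}(c). This defines $W$ and gives
$\|W\|_{H^j}\lesssim\|h\|_{H^j}$. Higher regularity, and Lipschitz dependence on $h$ in higher norms,
follow by induction from $\log(1+W_\a)=2iP[\arctan h_x\circ\kappa]$.

\begin{lem}\label{leminit}
At $t=0$ we have $\|W\|_{H^{N_0+2}}+\|\Lambda Q\|_{H^{N_0+3/2}}\lesssim\e_0$. Moreover
$\|U\|_k\lesssim\e_0$ in both cases of section \ref{secen}.
\end{lem}

\begin{proof}
The bound on $W$ was just proved. Composition with $\kappa$ is bounded on $\dot H^{1/2}$, as one sees
from the seminorm $\iint|g(x)-g(y)|^2|x-y|^{-2}dx\,dy$. Also
$\Re Q_\a=\kappa_\a\,\phi_0'\circ\kappa$ is $O(\e_0)$ in $H^{N_0+1}$. This proves the bound on $Q$
and settles Case 1.

In Case 2, $w=\a W_\a-W$ and $q=\a Q_\a-\frac32Q$. Let $h_1=xh_0'-h_0$ and
$\phi_1=x\phi_0'-\frac32\phi_0$, so that $\|(h_1,\phi_1)\|_\ell\lesssim\e_0$ by \eqref{data}. The pair
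$(h_1,\phi_1)\circ\kappa$ obeys the same bound, since composition with $\kappa$ is bounded on
$\dot H^{1/2}$ and on $H^s$ for $0\le s\le\ell$. Applying $\a\partial_\a$ to \eqref{conf} gives
\[
\Im w=h_1\circ\kappa+(h_0'\circ\kappa)\Re w,\qquad\Re q=\phi_1\circ\kappa+(\phi_0'\circ\kappa)\Re w .
\]
As $w$ is holomorphic, the first identity yields $\|w\|_{H^\ell}\lesssim\e_0$, hence
$\|\z\|_{H^\ell}\lesssim\e_0$. The second then yields $\|q_\a\|_{L^2}\lesssim\e_0$. So
$\|\a Q_{\a\a}\|_{L^2}\lesssim\e_0$, and integrating from infinity we get
$|Q_\a|\lesssim\e_0(1+\a^2)^{-1/4}$.

Finally, $\Re r=\phi_1\circ\kappa+\Re(\varphi w)$, where $\varphi=\phi_0'\circ\kappa-R$ satisfies
$|\varphi|\lesssim|Q_\a|$ and $\|\varphi\|_{C^{\ell+1}}\lesssim\e_0$. It suffices to bound $\varphi w$
in $H^{\ell+1}$. The only term not controlled by $\|w\|_{H^\ell}$ is $\varphi\,\partial^{\ell+1}w$,
and one integration by parts gives
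\[
\|\varphi\,\partial^{\ell+1}w\|_{L^2}^2\lesssim\int\frac{|\partial^{\ell+1}w|^2}{\sqrt{1+\a^2}}\,d\a
\lesssim\|w\|_{H^\ell}\|W\|_{H^{\ell+3}}\lesssim\e_0^2 .\qedhere
\]
\end{proof}

\subsection{Bounds for the Eulerian variables}
We have $h\circ\kappa=\Im W$ and $\phi_x\circ\kappa=\Re Q_\a/\kappa_\a$. For $g=h$ or $g=\phi_x$, the
chain rule gives
\[
(Sg)\circ\kappa=S(g\circ\kappa)-(g_x\circ\kappa)\Re(SW-W).
\]
Proposition \ref{proen} bounds $W,W_\a,Q_\a$ in $H^{N_0}$, and $SW,SW_\a,SQ_\a$ in
$H^{\ell-1}=H^{N_0/2}$. The $X_{N_0}$ bound therefore follows from Lemma \ref{calc}(b), (c).

In the same way, Proposition \ref{prodec} gives $\|(h_x,\phi_x)\|_{H^{n+1}}\lesssim\e_0$ and
$\|(h_x,\phi_x)\|_{L^\infty}\lesssim\mu$. Now
\[
(h-\Im W,\ \phi-\Re Q)(\a)=-\Re W(\a)\int_0^1(h_x,\phi_x)\big(\a+s\Re W(\a)\big)\,ds .
\]
By Lemma \ref{calc}(b), (c), the right side is $O(\e_0\mu)$ in $H^{n+1}$. \qed

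\appendix
\section{Supporting material}

\begin{lem}\label{calc}
Let $\Pi\in\{P,\bar P\}$, and let $j,j_1,\dots,j_p\ge0$ be integers.

(a) $\|\Lambda g\|_{C^j}\lesssim\|g\|_{C^{j+1}}$ and
$\|\partial\Pi g\|_{C^j}+\||\partial|g\|_{C^j}\lesssim\|g\|_{C^{j+2}}$.

(b) If $s\ge0$ and $j=j_1+\dots+j_p$, then
\[
\|\partial^{j_1}g_1\cdots\partial^{j_p}g_p\|_{H^s}
\lesssim\sum_i\|g_i\|_{H^{s+j}}\prod_{i'\ne i}\|g_{i'}\|_{L^\infty}.
\]

(c) If $\|\kappa'-1\|_{L^\infty}\le\frac12$, then
$\|g\circ\kappa^{\pm1}\|_{H^j}\lesssim\|g\|_{H^j}+\|g'\|_{L^\infty}\|\kappa-\mathrm{id}\|_{H^j}$.

(d) If $0<s<j$, then
\[
\|\Pi[\varphi g]\|_{H^s}\lesssim\|\varphi\|_{L^\infty}\|\Pi g\|_{H^s}
+\min\big(\|\varphi\|_{H^s}\|g\|_{L^\infty},\ \|\varphi\|_{C^j}\|g\|_{L^2}\big).
\]
\end{lem}

\begin{proof}
Let $1=\sum_{i\ge0}\Delta_i$ be a Littlewood--Paley decomposition. We use the standard fact that
$\|\sum g_i\|_{H^s}^2\lesssim\sum4^{is}\|g_i\|_{L^2}^2$ when $s>0$ and $\wh{g_i}$ is supported in
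$|\xi|\lesssim2^i$.

For (a), a homogeneous multiplier of degree $d>0$, localized to frequency $\lambda$, has a kernel of
$L^1$ norm $O(\lambda^d)$; sum over all dyadic $\lambda>0$. Part (b) with $s=0$, and part (c), are
Moser's consequences of the Gagliardo--Nirenberg inequalities and the chain rule; see
\cite[Chapter 13]{Taylor}. For (b) with $s>0$, decompose all factors, group the terms by their largest
frequency, and put the factor carrying that frequency in $L^2$.

For (d), write
\[
\varphi g=\sum_{i\ge3}\Delta_{\le i-3}\varphi\,\Delta_ig+\sum_{i\ge0}\Delta_i\varphi\,\Delta_{\le i+2}g .
\]
In the first sum the multiplication preserves the sign of the frequency, so $\Pi$ passes to $g$. This
gives the first term of the bound. The $i$-th term of the second sum has $L^2$ norm at most a constant
times $\min(\|\Delta_i\varphi\|_{L^2}\|g\|_{L^\infty},\,2^{-ij}\|\varphi\|_{C^j}\|g\|_{L^2})$.
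\end{proof}

\end{document}
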